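# Normalizing and balancing matrices by gradient flow: a short proof by cancelling cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Needham and Shonkwiler proved that the gradient flow of $\|AA^*-A^*A\|^2$ carries every matrix to a normal matrix with the same eigenvalues, and they proved a parallel theorem for graph balancing. We give one short, self-contained proof of both theorems. It rests on an inequality for weighted digraphs, proved by cancelling cycles and applying Cauchy–Schwarz twice. The proof also gives the optimal constants for the distance travelled and the rate of convergence. We then deduce the unit-norm and connectivity theorems of Needham and Shonkwiler, and correct their comparison of the spaces of normal and balanced matrices.

## 1. Introduction

Give $\mathbb C^{d\times d}$ the inner product $\langle X,Y\rangle=\operatorname{Re}\operatorname{tr}(XY^*)$ and the associated Frobenius norm. We assume $d\ge2$, since the case $d=1$ is trivial. We treat two cases at once:

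$$
\text{(N)}\quad H(A)=[A,A^*],\qquad\qquad \text{(B)}\quad H(A)=\operatorname{diag}[A,A^*].
$$

Here $\operatorname{diag}$ sets the off-diagonal entries to zero. Put $E(A)=\|H(A)\|^2$. The zeros of $E$ are the *normal* matrices in case (N) and the *balanced* matrices in case (B). Write $A_t$ for the solution of

$$
\dot A_t=-\nabla E(A_t)
$$

with initial value $A_0$. The main theorem of [NS] is the following.

**Theorem 1** ([NS, Theorems 2.3, 2.6, 4.1, 4.3]).

*(a) The critical points of $E$ are exactly its zeros.*

*(b) For every $A_0$, the solution exists for all $t\ge0$ and converges to a zero $A_\infty$ of $E$ with the same characteristic polynomial as $A_0$. If $A_0$ is real, so is $A_\infty$.*

*(c) In case (B), $A_\infty$ has the same principal minors as $A_0$. Zero entries remain zero, and nonnegative entries remain nonnegative.*

### Previous proofs

In case (N), [NS] deduces (a) from Jacobson's lemma. It also follows at once from Euler's identity $\langle\nabla E(A),A\rangle=4E(A)$; see [W, §2]. The difficulty lies in showing that each trajectory converges to a single point. I know of three earlier routes.

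1. **Łojasiewicz's theorem.** The proof in [NS] cites the general convergence theorem for real-analytic gradient flows [Ł]. The earlier Neeman–Schwarz retraction theorem [Ne, S] also rests on Łojasiewicz's general inequality; see [W, §§2–4].

2. **The Neeman–Fisher inequality.** Neeman [Ne, Appendix] obtained $\|\nabla E\|\ge cE^{3/4}$ for linear torus actions, with an unspecified $c>0$. His argument uses local estimates, compactness, and induction on the dimension of the torus. Wallach [W, §6] writes it out over several pages. Fisher [F, Theorem 4.7] treats compact groups by reduction to a torus. His theorem is used in [NS, Proposition 2.10] to bound $\|A_0-A_\infty\|$ for small $E(A_0)$, again with an unspecified constant.

3. **Triangularization.** Izumi [Iz] recently proved convergence for a larger family of flows that includes case (N). He splits the flow into triangular and unitary parts, and then separates fast from slow entries using a second Lyapunov-type function.

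The flow in case (N) was considered earlier by Iwasaki [Iw] and by Haagerup [HS, §2].

### What is new

Sections 2 and 3 prove Theorem 1 in full. They use only elementary linear algebra and basic facts about ordinary differential equations. Lemma 3, whose proof takes a few lines, replaces the convergence machinery in all three routes above. With no extra work, the argument gives the following estimates. Put

$$
\kappa=\sqrt{\frac{d^3-d}{12}}.
$$

**Theorem 2.** *In both cases, for all matrices $A$ and $A_0$ and all $t>0$,*

$$
\|\nabla E(A)\|\ge \frac4{\sqrt\kappa}\,E(A)^{3/4},\tag{1}
$$

$$
\|A_0-A_\infty\|\le\sqrt\kappa\,E(A_0)^{1/4},\tag{2}
$$

$$
\|A_t-A_\infty\|\le\frac{\kappa}{\sqrt{8t}}.\tag{3}
$$

*All three constants are optimal for every $d$.*

To my knowledge, the proof and these sharp estimates are new. In case (N), the right side of (2) is exactly Henrici's classical upper bound [He] for the distance from $A_0$ to the normal matrices. So the limit of the flow always satisfies Henrici's bound.

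Several ingredients are borrowed. Cancelling cycles is standard in network flow theory [FF]. Weighting the entries of a triangular array by $j-i$ is the device behind Henrici's inequality. Diagonalizing $H$ is Fisher's reduction to a torus. The passage from a gradient inequality to finite length is due to Łojasiewicz. Each of these steps is carried out below.

Sections 4 and 5 are not needed for Theorems 1 and 2. They give short proofs of the unit-norm and connectivity theorems of [NS] and show that the connectivity range there is optimal. They also show that one further statement, [NS, Theorem 4.10], is false.

## 2. An inequality for weighted digraphs

We write $|x|$ for the Euclidean norm of $x\in\mathbb R^d$.

**Lemma 3.** *Let $w_{ij}\ge0$ for $1\le i,j\le d$, and put $h_i=\sum_j(w_{ij}-w_{ji})$. Then*

$$
|h|^3\le\kappa\sum_{i,j}w_{ij}(h_i-h_j)^2 .
$$

*Proof.* Draw an edge $i\to j$ whenever $w_{ij}>0$. If there is a directed cycle, possibly a loop, subtract its smallest weight from each of its edges. This deletes an edge, leaves $h$ unchanged, and does not increase the right side. So we may assume that there are no directed cycles. We can then number the vertices so that every edge $i\to j$ has $i<j$.

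For every $x\in\mathbb R^d$,

$$
\sum_i x_ih_i=\sum_{i,j}w_{ij}(x_i-x_j).
$$

First take $x_i=\frac{d+1}2-i$. Then $|x|=\kappa$, and $x_i-x_j\ge1$ on every edge, so $\sum w_{ij}\le\kappa|h|$. Next take $x=h$. By Cauchy–Schwarz,

$$
|h|^4=\Big(\sum w_{ij}(h_i-h_j)\Big)^2
\le\Big(\sum w_{ij}\Big)\sum w_{ij}(h_i-h_j)^2
\le\kappa|h|\sum w_{ij}(h_i-h_j)^2.\qquad\blacksquare
$$

## 3. Proof of Theorems 1 and 2

**The gradient inequality.** The matrix $H=H(A)$ is Hermitian. The derivative of $[A,A^*]$ in the direction $V$ is $[A,V^*]+[A,V^*]^*$. In case (B) we also have $\langle H,\operatorname{diag}Y\rangle=\langle H,Y\rangle$ for all $Y$. So in both cases

$$
dE_A(V)=4\operatorname{Re}\operatorname{tr}\big(H[A,V^*]\big)=4\langle[H,A],V\rangle,
\qquad\text{that is,}\qquad \nabla E(A)=4[H,A].
$$

Thus (1) says that $\|H\|^3\le\kappa\|[H,A]\|^2$. To prove this we may assume that $H$ is diagonal. In case (B) it already is. In case (N) we conjugate $A$ by a suitable unitary matrix, which changes neither side. The diagonal entries of $H$ and the entries of $[H,A]$ are then

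$$
h_i=\sum_j\big(|a_{ij}|^2-|a_{ji}|^2\big),\qquad [H,A]_{ij}=(h_i-h_j)a_{ij}.
$$

Lemma 3 with $w_{ij}=|a_{ij}|^2$ gives (1). Since zeros of $E$ are minima, (a) follows.

**Convergence.** If $E(A_0)=0$, the solution is constant. Otherwise $e(t)=E(A_t)$ stays positive, by uniqueness of solutions. Since $\dot e=-\|\dot A_t\|^2$, inequality (1) gives

$$
-\frac d{dt}\big(\sqrt\kappa\,e^{1/4}\big)=\frac{\sqrt\kappa\,\|\dot A_t\|^2}{4e^{3/4}}\ge\|\dot A_t\|,
\qquad
\frac d{dt}\,e^{-1/2}=\frac{\|\dot A_t\|^2}{2e^{3/2}}\ge\frac8\kappa .
$$

By the first inequality, the trajectory after time $t$ has length at most $\sqrt\kappa\,e(t)^{1/4}$. Hence the solution is bounded, exists for all $t\geq 0$, and converges, with

$$
\|A_t-A_\infty\|\le\sqrt\kappa\,e(t)^{1/4}.
$$

By the second inequality, $e(t)^{1/2}\le\kappa/(8t)$. This proves $E(A_\infty)=0$, together with (2) and (3).

**Invariants.** For every $k\ge1$,

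$$
\frac d{dt}\operatorname{tr}A_t^k=-4k\operatorname{tr}\big(A_t^{k-1}[H,A_t]\big)=0 .
$$

By Newton's identities, the characteristic polynomial is constant, and by continuity it is the same at $A_\infty$. The vector field $-4[H,A]$ is real at real matrices, so real initial values give real trajectories. This proves (b).

In case (B) the matrix $H$ is diagonal, so each principal submatrix satisfies $\dot A_I=-4[H_I,A_I]$. The same trace computation shows that $\det A_I$ is constant. Finally,

$$
a_{ij}(t)=a_{ij}(0)\exp\Big(-4\int_0^t\big(h_i(s)-h_j(s)\big)\,ds\Big),\tag{4}
$$

so zero entries and nonnegative entries are preserved, including in the limit. This proves (c) and completes the proof of Theorem 1.

**Optimality.** Let $J$ have entries $J_{i,i+1}=\sqrt{i(d-i)/2}$ and zeros elsewhere. Then $[J,J^*]$ is diagonal, with entries $\frac{d+1}2-i$. In both cases, therefore,

$$
[H(J),J]=J,\qquad \|H(J)\|=\|J\|=\kappa .
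$$

The trajectory from $J$ is $A_t=(1+8t)^{-1/2}J$. It gives equality in (1) and (2), and the ratio of the two sides of (3) tends to $1$ as $t\to\infty$. $\blacksquare$

## 4. The flow on the unit sphere

Let $\bar E$ be the restriction of $E$ to the unit sphere of $\mathbb C^{d\times d}$. Its gradient flow needs no separate convergence proof, because it is a rescaling of the flow above. The next statement contains [NS, Theorem 3.1, Corollary 3.3, Theorem 4.5].

**Corollary 4.** *In either case, let $A_0$ be a non-nilpotent matrix of norm $1$. The negative gradient flow of $\bar E$ from $A_0$ converges to $A_\infty/\|A_\infty\|$. This limit is a unit-norm zero of $E$, and it is real if $A_0$ is. In case (B), zero entries and nonnegative entries are preserved.*

*Moreover, every local minimum of $\bar E$ is a zero of $E$.*

*Proof.* Let $\rho>0$ be the spectral radius of $A_0$. The spectrum is constant along the flow, so $r(t)=\|A_t\|\ge\rho$ for $0\le t\le\infty$. Put $U_t=A_t/r(t)$, and let $\Pi_t$ be the orthogonal projection onto $U_t^\perp$. Since $\nabla E$ is homogeneous of degree $3$,

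$$
\dot U_t=r^{-1}\Pi_t\dot A_t=-r^2\,\Pi_t\nabla E(U_t)=-r^2\operatorname{grad}\bar E(U_t).
$$

Thus $U_t$ is the negative gradient trajectory of $\bar E$ in the time variable $\tau=\int_0^tr(s)^2\,ds$. As $\tau\ge\rho^2t$, this covers all $\tau\geq0$. The limit is $A_\infty/\|A_\infty\|$, and its properties follow from Theorem 1.

For the last assertion, suppose that $\|A\|=1$ and $E(A)>0$. For real $\varepsilon$ we have

$$
H(A+\varepsilon A^*)=(1-\varepsilon^2)H(A).
$$

Take $\varepsilon\neq0$ arbitrarily small, with $\varepsilon\langle A,A^*\rangle\ge0$. Then $\|A+\varepsilon A^*\|\ge1$. So the normalization of $A+\varepsilon A^*$ has energy at most $(1-\varepsilon^2)^2E(A)<E(A)$. $\blacksquare$

## 5. Topology

Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$, and put $\delta=\dim_{\mathbb R}\mathbb F$. Let $Z_N$ and $Z_B$ be the spaces of unit-norm normal and unit-norm balanced matrices in $\mathbb F^{d\times d}$.

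**Theorem 5.**

*(i) $Z_N$ is $(\delta d-2)$-connected, and $\pi_{\delta d-1}(Z_N)\ne0$.*

*(ii) $Z_B$ is $\big(\delta\,\tfrac{d(d+1)}2-2\big)$-connected.*

The connectivity in (i) is [NS, Theorems 3.9 and 3.13]. The proofs there use Duistermaat's retraction theorem [Le], stratifications of the nilpotent cone, and transversality. Optimality is noted there for real matrices with $d\le2$.

*Proof.* In either case, write $Z$ for the space in question. Put

$$
K=\{A_0\in\mathbb F^{d\times d}:A_\infty=0\},\qquad M=\mathbb F^{d\times d}\setminus K .
$$

For $c>0$, the trajectory from $cA_0$ is $cA_{c^2t}$. Hence $K$ and $M$ are invariant under positive scaling.

*Step 1: $Z$ is a strong deformation retract of $M$.* The bound (3) does not depend on $A_0$. Together with continuous dependence on initial values, it shows that $(A_0,t)\mapsto A_t$ is continuous on $\mathbb F^{d\times d}\times[0,\infty]$. So $M$ is open, and the flow is a strong deformation retraction of $M$ onto $E^{-1}(0)\cap\mathbb F^{d\times d}\setminus\{0\}$. Radial scaling then retracts this set onto $Z$.

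*Step 2: if $K$ is covered by the images of finitely many smooth maps $\phi:\mathbb R^n\to\mathbb F^{d\times d}$, then $M$ is $(\delta d^2-n-2)$-connected.* Let $f:S^k\to M$ be continuous, where $n+k+1<\delta d^2$. Since $M$ is open, we may assume after a homotopy that $f$ is smooth. Each of the finitely many maps

$$
\mathbb R^n\times S^k\times\mathbb R\to\mathbb F^{d\times d},\qquad (y,x,s)\mapsto\phi(y)-sf(x),
$$

has an image of measure zero, because its domain has smaller dimension than its target. Choose $C$ outside all these images. Then $C+sf(x)\in M$ for all $s$ and $x$. By scaling, $(1-u)f(x)+uC\in M$ for $0<u\le1$. This contracts $f$ to the point $C$ within $M$.

*Step 3: case (N).* A nilpotent normal matrix is zero, so Theorem 1 shows that $K$ is the set of nilpotent matrices. Each of these has the form $gTg^{-1}$, with $g\in\mathrm{GL}_d(\mathbb F)$ and $T$ strictly upper triangular.

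Gaussian elimination gives $g=PLU$, where $P$ is a permutation matrix, $L$ is lower unitriangular, and $U$ is invertible upper triangular. The matrix $UTU^{-1}$ is again strictly upper triangular. So $K$ is covered by the $d!$ maps

$$
(L,T)\mapsto PLTL^{-1}P^{-1}.
$$

Step 2 with $n=\delta(d^2-d)$ gives the connectivity in (i).

The non-leading coefficients of the characteristic polynomial define a map

$$
M\to\mathbb F^d\setminus\{0\}\simeq S^{\delta d-1}.
$$

The companion matrix is a continuous right inverse of this map. Hence $\pi_{\delta d-1}(M)$ contains a copy of $\mathbb Z$, which completes (i).

*Step 4: case (B).* By (4), the product of the entries around any directed cycle, including a loop, is constant along the flow. So if $A_0\in K$, the digraph of its nonzero entries has no directed cycle. Thus $A_0=PTP^{-1}$, with $P$ a permutation matrix and $T$ strictly upper triangular. Step 2 with $n=\delta d(d-1)/2$ gives (ii). $\blacksquare$

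**A correction.** Theorem 4.10 of [NS] asserts that $Z_N$ and $Z_B$ are homotopy equivalent. This fails for every $d\ge2$, over both fields. Indeed, $\delta d-1\le\delta\frac{d(d+1)}2-2$, so Theorem 5 gives

$$
\pi_{\delta d-1}(Z_B)=0,\qquad \pi_{\delta d-1}(Z_N)\ne0 .
$$

The argument in [NS] treats $Z_B$ as a deformation retract of the non-nilpotent unit-norm matrices. However, $Z_B$ contains nilpotent matrices, such as

$$
\frac12\begin{pmatrix}1&-1\\1&-1\end{pmatrix}.
$$

The real case $d=2$ can be checked directly. There $Z_B$ is the union of the two $2$-spheres $a_{12}=\pm a_{21}$, which meet in a circle, so it is simply connected. The space $Z_N$ is not simply connected, as observed in [NS, Remark 3.14].

## References

Statement numbers for [NS] refer to the arXiv version.

- **[F]** J. Fisher, *Morse theory with the norm-square of a hyperkähler moment map*, Q. J. Math. 65 (2014); arXiv:1205.4260.
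- **[FF]** L. R. Ford and D. R. Fulkerson, *Flows in Networks*, Princeton University Press, 1962.
- **[HS]** U. Haagerup and H. Schultz, *Invariant subspaces for operators in a general II₁-factor*, Publ. Math. IHÉS 109 (2009), 19–111.
- **[He]** P. Henrici, *Bounds for iterates, inverses, spectral variation and fields of values of non-normal matrices*, Numer. Math. 4 (1962), 24–40.
- **[Iw]** K. Iwasaki, *A problem on the singularities of a real algebraic vector field*, RIMS Kôkyûroku 878.
- **[Iz]** M. Izumi, *A family of matrix flows converging to normal matrices*, arXiv:2602.11837 (2026).
- **[Le]** E. Lerman, *Gradient flow of the norm squared of a moment map*, Enseign. Math. 51 (2005), 117–127.
- **[Ł]** S. Łojasiewicz, *Sur les trajectoires du gradient d'une fonction analytique*, Seminari di Geometria 1982–1983, Università di Bologna, 1984, 115–117.
- **[NS]** T. Needham and C. Shonkwiler, *Geometric approaches to matrix normalization and graph balancing*, arXiv:2405.06190 (2024).
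- **[Ne]** A. Neeman, *The topology of quotient varieties*, Ann. of Math. 122 (1985), 419–459.
- **[S]** G. W. Schwarz, *The topology of algebraic quotients*, in *Topological Methods in Algebraic Transformation Groups*, Progr. Math. 80, Birkhäuser, 1989, 135–151.
- **[W]** N. R. Wallach, *On Neeman's gradient flows*, arXiv:1605.00160 (2016).
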